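\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Darboux transformations in several variables]{Differential operators in several variables, arbitrary functions, and Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16S32; secondary: 37K35, 35A22, 12H05}
\keywords{Darboux transformation, intertwining relation, Laplace transformation, Moutard transformation, characteristic variety}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
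\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\te}{\tilde e}

\begin{document}

\begin{abstract}
The classical Darboux transformations exist for an arbitrary potential and can be iterated. We prove that this is a two-dimensional phenomenon. Let $L$ be an irreducible scalar or matrix operator, of any order and with any principal symbol, that depends essentially on an arbitrary function of all the variables. If $L$ admits arbitrarily long chains of non-invertible Darboux transformations, then, in suitable coordinates, every unknown satisfies an equation containing only two of the derivations. For scalar operators with an arbitrary potential and a square-free symbol we find all Darboux transformations. Outside the classical cases and equations in two variables with parameters, each is a gauge transformation or a single transformation of Laplace type. In particular, $\Delta+u$ with an arbitrary $u$ has no non-trivial Darboux or Moutard transformation in three or more variables.
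\end{abstract}

\maketitle

\section{Introduction}

This paper is about Darboux transformations of linear partial differential operators, scalar or matrix, in any number $n$ of variables. A transformation $L\to L_1$ is given by an \emph{intertwining relation}
\begin{equation}\label{eq.int}
   NL=L_1M\,.
\end{equation}
It takes a solution of $L\psi=0$ to the solution $M\psi$ of the new equation. The solutions killed by $M$ are called \emph{seeds}. The classical transformations owe their usefulness to two properties: they exist whatever the potential is, and they can be repeated any number of times. We ask whether anything of this kind exists in higher dimension, and obtain three results.

The main one is Theorem~\ref{thm.main}. Call $L$ \emph{planar} if, in suitable coordinates, every unknown satisfies an equation containing only $\p_1$ and $\p_2$. \emph{If $L$ is irreducible and not planar, and depends essentially on an arbitrary function of all $n$ variables, then the number of non-invertible steps in a chain of Darboux transformations starting at $L$ is bounded.} In fact, one fixed non-trivial differential expression vanishes on the seeds of all transformations of $L$. Nothing is assumed about the orders, the sizes of the matrices or the principal symbols. The arbitrary function may enter the coefficients in any way, including through solutions of auxiliary equations.

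Next we treat scalar operators whose potential, that is, the term of order zero, is arbitrary. If such an operator is not planar, it has no non-invertible Darboux transformations, and no non-local transformations of Moutard type (Corollary~\ref{cor.moutard}). For square-free symbols the classification is complete (Theorem~\ref{thm.class}). \emph{If $L$ is not planar, or if $n=2$ and $\ord L\geq3$, then every Darboux transformation to a scalar operator with the same symbol is a gauge transformation or has the form}
\begin{equation}\label{eq.typeone}
   L=CM+f\ \longrightarrow\ L_1=fMf^{-1}C+f\,,
\end{equation}
\emph{where $f$ is a non-zero function.} Thus, among operators with these symbols, the two-dimensional Schr\"odinger operator is exceptional even in the plane.

Finally, we show where an arbitrary function can enter~\eqref{eq.int}. For a non-singular symbol in three or more variables it enters, infinitesimally, only through changes of variables, multiplications by functions, and the replacements $L\to L+CM$ and $M\to M+C'L$ (Theorem~\ref{thm.shift}).

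The subject goes back to Euler, Laplace, Moutard and Darboux~\cite{Dar}; for its role in soliton theory see~\cite{MS}. Complete classifications have been obtained on the line~\cite{AMS}, on the superline~\cite{LSV}, and for second-order parabolic and hyperbolic operators in the plane~\cite{TS,Sh1}. In each of these cases the answer consists of Wronskian formulas, supplemented in the last case by Laplace transformations. Our starting point is the work of Li, Shemyakova and Voronov~\cite{LSV}, which proposes the intertwining relation as a means of searching for new transformations.

In higher dimension there are important transformations for special potentials~\cite{BV,Cha}, but few general results. The transformations~\eqref{eq.typeone}, said to be of \emph{Type~I}, were introduced by Shemyakova~\cite{Sh2}. Ganzha~\cite{Gan} showed, by counting functions, that a general second-order operator in $n\geq3$ variables has no intertwining Laplace transformation of \emph{first} order. She also asked how many arbitrary functions a pair $(L,M)$ can contain. Athorne~\cite{Ath} found that particular Laplace maps for third-order operators impose constraints on the coefficients. Hobby and Shemyakova~\cite{HS} classified the first-order transformations and constructed higher-order ones of `continued type'. They asked which operators admit transformations of Wronskian type, and whether there are new types of invertible transformations. Theorem~\ref{thm.class} answers both questions, in all orders, for the operators that it covers.

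The method is to differentiate~\eqref{eq.int} with respect to the arbitrary function. This shows that certain products of seeds with solutions of the adjoint equation satisfy a linear equation. We then prove that such an equation forces $L$ to be planar (Theorem~\ref{thm.planar}).

Several ingredients are borrowed. The translation of~\eqref{eq.int} into modules is standard; see~\cite{BK,Ts}. Our irreducible systems and Moutard correspondences are counterparts of the almost simple groups and isogenies of Cassidy and Singer~\cite{CS}. Bernstein and Lunts~\cite{BL} used the involutivity of characteristics to show that generic elements of the Weyl algebra define irreducible modules. The completeness of products of solutions is an idea of Calder\'on~\cite{Cal}, and the underlying dimension count is the one that makes inverse scattering overdetermined for $n\geq3$~\cite{NA}.

We do not classify the special potentials that admit transformations. Nor do we classify the \emph{invertible} transformations of matrix operators or of operators with multiple characteristics. Section~\ref{sec.examples} has examples showing why the main hypotheses are needed.

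\section{Properties of linear systems and their variations}\label{sec.systems}

Let $K$ be a differentially closed field of characteristic zero with commuting derivations $\p_1,\dots,\p_n$, where $n\geq2$. Every differential field of meromorphic functions embeds in such a field. Put $\D=K[\p_1,\dots,\p_n]$, and let $\Q$ be its skew field of fractions. As a $\D$-module, $\Q$ is flat and injective. Unmarked tensor products are over $K$.

The Frobenius theorem holds in $K$. Thus a $K$-space $H$ of vector fields closed under the bracket is spanned by some of the partial derivatives in suitable coordinates. We write $\D_H$ for the ring generated by $K$ and $H$.

A linear system is a finitely generated left $\D$-module $\cA$. Its \emph{dimension} and \emph{multiplicity} are those of its Hilbert polynomial, and its \emph{codimension} is $n-\dim\cA$. We call $\cA$ \emph{pure} if all its non-zero submodules have the same dimension. We call it \emph{irreducible} if every proper quotient has smaller dimension. A pure module has a finite filtration whose quotients are irreducible of the same dimension; these are its \emph{constituents}.

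We use the following standard facts, for left and right modules~\cite[Appendix~IV]{Bj}. The codimension $c$ of $\cA$ is the least $j$ with $\Ext^j(\cA,\D)\neq0$. Each $\Ext^j(\cA,\D)$ has codimension at least $j$, and $\Ext^c(\cA,\D)$ is pure of codimension $c$. The natural map $\cA\to\Ext^c(\Ext^c(\cA,\D),\D)$ has kernel and cokernel of codimension greater than $c$. If only one of the modules $\Ext^j(\cA,\D)$ is non-zero, then $\cA$ is pure.

Put $\cA'=\Ext^1(\cA,\D)$. This functor is left exact on modules of positive codimension. If $\cA$ is irreducible of codimension one, then so is $\cA'$. Indeed, a submodule and the corresponding quotient of $\cA'$, both of codimension one, would give such a pair for $\cA''$, and hence for $\cA$.

By an \emph{operator} $L$ we mean an $r\times r$ matrix over $\D$ that is invertible over $\Q$. Its module $\cM_L=\D^r/\D^rL$ has a column of generators $e$ with $Le=0$. If non-zero, it is pure of codimension one. The right module $\cM_L'=\D^r/L\D^r$ has a row of generators $e'$ and describes the adjoint equation. We apply terms such as `irreducible' to $L$ when they apply to $\cM_L$.

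\begin{de}
A module of codimension one is \emph{planar} if there is a two-dimensional space $H$ of vector fields, closed under the bracket, such that every element is killed by a non-zero element of $\D_H$.
\end{de}

If a scalar operator $L$ is planar, then $L\in\D_H$. Indeed, take coordinates with $H=\langle\p_1,\p_2\rangle$. Some non-zero $RL$ lies in $\D_H$, and the degree in $\p_3,\dots,\p_n$ is additive under composition. The converse holds because $\D_H\setminus0$ is an Ore set in $\D$.

\begin{de}\label{def.dt}
A \emph{Darboux transformation} $L\to L_1$ is a relation~\eqref{eq.int} for which the homomorphism
\[
   \cM_{L_1}\to\cM_L\,,\qquad \te\mapsto Me\,,
\]
is injective and has a cokernel $\cN$ of codimension at least two. Here $\te$ is the column of generators of $\cM_{L_1}$, and the sizes of $L$ and $L_1$ may differ. We call $\cN$ the \emph{seed module}. The transformation is \emph{invertible} if $\cN=0$.
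\end{de}

The module $\cN$ is the system $L\psi=M\psi=0$. The conditions say that $M$ maps solutions onto solutions, and that the seeds depend on functions of at most $n-2$ variables. Since $\cN$ has projective dimension at most two, it is zero or pure of codimension two. As usual, $M$ is identified with $M+AL$.

Suppose that $L$ and $L_1$ are scalar operators with the same principal symbol, as in~\cite{HS}. If $L$ is irreducible and $M\notin\D L$, the conditions of Definition~\ref{def.dt} hold automatically. The cokernel is small by irreducibility. The kernel is then small because the multiplicities agree, and so it is zero by purity.

We now make precise what it means to depend on an arbitrary function. A \emph{variation} is a derivation $\delta\colon K\to\Q$ such that $\delta(\p_if)=\p_i\cdot\delta f$. One should think of $\delta f$ as the Fr\'echet derivative of $f$ with respect to that function.

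\begin{example}\label{ex.potential}
A scalar operator $L=L^0+u$ has an \emph{arbitrary potential} if the coefficients of $L^0$ lie in a differential subfield $F$, and $u$ satisfies no non-trivial algebraic differential equation over $F$. The K\"ahler differentials $\Omega_{K/F}$ form a $\D$-module~\cite{Joh}, in which $du$ generates a free submodule. Since $\Q$ is injective, there is a variation with
\[
   \delta F=0\,,\qquad \delta u=1\,.
\]
If $L\psi=0$, then $\delta\psi=-L^{-1}\psi$, a product in $\Q$. In this way non-local functions of $u$ are included.
\end{example}

The space $\Q\otimes\D$ is a $\D$-bimodule, with the left action given by the Leibniz rule. Applied to coefficients, $\delta$ gives a derivation $\D\to\Q\otimes\D$.

\begin{de}\label{def.ess}
An operator $L$ \emph{depends essentially on an arbitrary function} if there is a variation for which $\delta L$ is not of the form $YL-LX$, with $X$ and $Y$ matrices over $\Q\otimes\D$.
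\end{de}

Thus we exclude only the dependence that can be absorbed by an infinitesimal change of the unknowns and a recombination of the equations.

If $\cA$ is a right module and $\cB$ is a left module, then $\cA\otimes\cB$ is a right module, usually not finitely generated. A vector field $X$ acts by
\[
   (a\otimes b)X=aX\otimes b-a\otimes Xb\,.
\]
The elements of $\cA\otimes\cB$ are bilinear differential expressions in the solutions of the two systems. A torsion element is an expression that satisfies a non-trivial linear equation.

\begin{lemma}[Kodaira--Spencer class]\label{lem.ks}
Fix a variation. To every system $\cA$ there corresponds a class $\kappa(\cA)\in(\cA'\otimes\cA)\otimes_\D\Q$ with the following properties.
\begin{enumerate}
\item If $P$ is a matrix of relations of $\cA$, then $\kappa(\cA)=0$ if and only if $\delta P=YP-PX$ for some $X,Y$.
\item For $f\colon\cA\to\cB$ we have $(1\otimes f)\kappa(\cA)=(f'\otimes1)\kappa(\cB)$.
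\item If $L_{ij}=\sum a_{ij\alpha}\p^\alpha$, then $\kappa(\cM_L)=\sum(e_i'\otimes\p^\alpha e_j)\otimes\delta a_{ij\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finitely generated projective module $\cP$, with dual $\cP^\vee$, permuting the factors gives an isomorphism
\[
  \Hom(\cP,\Q\otimes\cB)=\cP^\vee\otimes_\D(\Q\otimes\cB)\cong(\cP^\vee\otimes\cB)\otimes_\D\Q\,.
\]
Since $\Q$ is flat, $\Ext^1(\cA,\Q\otimes\cB)=(\cA'\otimes\cB)\otimes_\D\Q$. If $RP=0$, then $R\,\delta P=-\delta R\,P$. Hence $\delta P$ is a cocycle with values in $\Q\otimes\cA$, and we let $\kappa(\cA)$ be its class. Properties (1) and (3) are immediate. A homomorphism is given by a relation $P_{\cA}M=NP_{\cB}$, and applying $\delta$ to it proves (2). This also shows that $\kappa$ does not depend on the presentation.
\end{proof}

\section{Digression: weights and characteristic varieties}\label{sec.weights}

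The usual principal symbol may fail to see some of the variables, as it does for $\p_t-\p_x^2-\p_y^2$. We therefore need weighted symbols. The material of this section is known, and we state it in the form needed below.

Let $X_1,\dots,X_n$ be a basis of vector fields. Positive weights $w=(w_1,\dots,w_n)$ are \emph{admissible} if
\begin{equation}\label{eq.adm}
   w_l<w_i+w_j\quad\text{whenever $X_l$ occurs in $[X_i,X_j]$.}
\end{equation}
The ordered monomials $X^\alpha$, taken with degrees $w\cdot\alpha$, then define a filtration with $\gr_w\D=K[\xi_1,\dots,\xi_n]$. Replacing $X_i$ by $X_i+cX_l$, where $l\ne i$ and $w_l=w_i$, preserves both the filtration and admissibility.

For rational $w$, the \emph{characteristic variety} $\Ch_w\cA\subset K^n$ is the support of $\gr\cA$ for any good filtration. Each of its components is weighted homogeneous, and so contains the origin. We use three theorems.

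\begin{itemize}
\item[(A)] The codimension of $\Ch_w\cA$ is that of $\cA$, and $\Ch_w\cA'\subset\Ch_w\cA$. If $\cA$ is pure, then $\Ch_w\cA$ is equidimensional~\cite[Appendix~IV]{Bj}. By biduality, $\Ch_w\cA'=\Ch_w\cA$ for $\cA$ pure of codimension one.
\item[(B)] Scale the weights so that they are integers. The radical ideal of $\Ch_w\cA$ is closed under the Poisson bracket of degree $-1$ induced by the commutator~\cite{Gab}.
\item[(C)] Let $\Sigma$ be a multiplicative set of non-zero homogeneous elements of $\gr_w\D$. For $\cA$ with a good filtration there is a filtered homomorphism $\cA\to\widehat\cA$ to a module with a separated exhaustive filtration, which induces the localization map $\gr\cA\to\gr\widehat\cA=\Sigma^{-1}\gr\cA$~\cite{AVV}. This is the \emph{microlocalization}.
\end{itemize}

We also need to know how $\Ch_w$ changes with $w$. For $a,b\in\mathbb R^n$, the \emph{$(a,b)$-leading form} of an element of $\D$ consists of those terms of greatest $a$-degree that have the greatest $b$-degree. The next lemma is the usual Gr\"obner fan argument; compare~\cite[\S2.1]{SST}.

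\begin{lemma}\label{lem.grob}
Suppose that $a+\eps b$ is admissible for all small $\eps>0$. If $I$ is a left ideal and $\eps>0$ is small enough, then $\gr_{a+\eps b}I$ is spanned by the $(a,b)$-leading forms of the elements of $I$.
\end{lemma}

\begin{proof}
Order the monomials by $a$, then by $b$, then lexicographically. This is a well-ordering. By admissibility, leading monomials are multiplicative, so $I$ has a finite Gr\"obner basis. For small $\eps$, the $(a+\eps b)$-symbols of its elements are their $(a,b)$-leading forms. Hence the leading monomials of $I$ for our order are also leading monomials for the order given by $a+\eps b$ and then lexicographically. For each order the remaining monomials form a basis of $\D/I$, so the two sets coincide. We thus have a Gr\"obner basis for both orders, and its leading forms generate both ideals.
\end{proof}

Let $\cA$ be pure of codimension one. Take rational $a,b$ such that $w(s)=a+sb$ is admissible for $s$ in an open interval. Let $Y_s$ be the union of the zero sets of $\gr_{w(s)}I$, where $I$ runs over the annihilators of a fixed finite set of generators of $\cA$. For rational $s$ this is $\Ch_{w(s)}\cA$. For irrational $s$ these ideals are $b$-homogeneous, so $Y$ is constant near $s$ by Lemma~\ref{lem.grob}.

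Thus $Y_s$ is always a hypersurface; let $f_s$ be its reduced equation. Applied to $(w(s),\pm b)$, the lemma shows that $Y_{s+\eps}$ and $Y_{s-\eps}$ are the zero sets of the parts of $f_s$ of highest and lowest $b$-degree, respectively. Call $s$ a \emph{break} if $f_s$ is not $b$-homogeneous. The breaks are rational and do not accumulate inside the interval, and $Y_s$ is constant between them.

\section{Products of solutions}\label{sec.products}

Let $\cA$ be a right module and $\cB$ a left module, both filtered. Then $\gr(\cA\otimes\cB)=\gr\cA\otimes\gr\cB$. Write $\eta$ for the symbol variables on the first factor and $\xi$ for those on the second. An element of $\D$ with symbol $P$ acts as multiplication by $P(\eta-\xi)$. Therefore the relevant set is $Y-Z=\{y-z\}$, where $Y$ and $Z$ are the characteristic varieties. Density refers to the Zariski topology of $K^n$, and all weights in the next three statements are rational and admissible.

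\begin{lemma}\label{lem.torsion}
\emph{(1)} If $a\otimes b$ is a torsion element, then $\Ch_w(a\D)-\Ch_w(\D b)$ is not dense for any $w$.

\emph{(2)} If $\cA$ and $\cB$ are irreducible and $\Ch_w\cA-\Ch_w\cB$ is dense for some $w$, then $\cA\otimes\cB$ is torsion-free.
\end{lemma}

\begin{proof}
(1) Filter $a\D$ and $\D b$ by their generators. If $(a\otimes b)P=0$ and $P\ne0$, the symbol $P(\eta-\xi)$ kills $1\otimes1$. So it vanishes on the product of the characteristic varieties.

(2) Choose components $Y\subset\Ch_w\cA$ and $Z\subset\Ch_w\cB$ with $Y-Z$ dense. Microlocalize $\cA$ at the homogeneous polynomials that do not vanish on $Y$. The map $\cA\to\widehat\cA$ is injective. Otherwise it would factor through a module of dimension less than $\dim Y$, and the localization map on $\gr\cA$ would be zero. Embed $\cB$ in $\widehat\cB$ in the same way, using $Z$.

Since $Y$ is a component of the support, $\gr\widehat\cA$ has a finite filtration whose quotients are localizations of $K[Y]$. The same holds for $\gr\widehat\cB$ and $K[Z]$. Hence $\gr(\widehat\cA\otimes\widehat\cB)$ has a finite filtration whose quotients are localizations of the domain $K[Y\times Z]$. For $P\neq0$ the function $P(\eta-\xi)$ is non-zero in this domain, so it acts injectively. Finally, every non-zero tensor has a non-zero symbol, because it lies in a product of finite-dimensional subspaces with separated filtrations. Thus $P$ acts injectively on $\widehat\cA\otimes\widehat\cB$.
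\end{proof}

\begin{lemma}\label{lem.geom}
Let $Y$ be a weighted homogeneous hypersurface that is not a hyperplane. Let $Z\neq\varnothing$ be weighted homogeneous of pure codimension two. If $Y-Z$ is not dense, then $Z$ is a linear subspace and $Y+Z=Y$.
\end{lemma}

\begin{proof}
The map $(y,z)\mapsto y-z$ is nowhere a submersion. Hence $T_zZ\subset T_yY$ for all smooth points $y$ and $z$. The hyperplanes $T_yY$ are not all equal, since every component of $Y$ contains the origin and $Y$ is not a hyperplane. So their intersection $U$ has codimension two, and $T_zZ=U$ for all smooth $z$. It follows that $Z=U$. The constant vector fields in $U$ are tangent to $Y$, so the corresponding translations preserve $Y$.
\end{proof}

The following theorem passes from symbols to the system itself.

\begin{theorem}\label{thm.planar}
Let $\cA$ and $\cB$ be non-zero pure left modules of codimensions one and two. If $\Ch_w\cA-\Ch_w\cB$ is not dense for any basis of vector fields and any $w$, then $\cA$ is planar.
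\end{theorem}

\begin{proof}
We first look for weights for which $\Ch_w\cA$ is not a hyperplane. Suppose that the weights $(1,\dots,1)$ give a hyperplane, and choose the basis so that it is $\xi_1=0$. The weights $(s,1,\dots,1)$ are admissible for $0<s<2$. At a break $s<1$ the polynomial $f_s$ cannot be linear, which gives the required weights.

If there is no such break, then $Y_s=\{\xi_1=0\}$ for all $s\in(0,1]$. Apply Lemma~\ref{lem.grob}, with $a=(0,1,\dots,1)$ and $b=(1,0,\dots,0)$, to the annihilator $I$ of any element of $\cA$. A power of $\xi_1$ is then an $(a,b)$-leading form of an element of $I$. This element has $a$-degree zero, so it lies in $K[X_1]$. After rectifying $X_1$ we see that $\cA$ is planar.

We may therefore assume that $\Ch_w\cA$ is not a hyperplane. By Lemma~\ref{lem.geom}, we can change the basis, keeping the filtration, so that
\begin{equation}\label{eq.cyl}
   \Ch_w\cB=\{\xi_1=\xi_2=0\}\,,\qquad \Ch_w\cA=\{f_0(\xi_1,\xi_2)=0\}\,.
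\end{equation}
The polynomial $f_0$ is not a polynomial in a single linear form. Now raise the weights of the remaining vector fields: put $b=(0,0,1,\dots,1)$ and $w(s)=w+sb$. Let $[0,\beta)$ be the set of $s\geq0$ for which $w(s)$ is admissible.

Suppose that there is a break in $(0,\beta)$, and let $s$ be the first. The part of $f_s$ of lowest $b$-degree has the same zeros as $f_0$. Hence this part is $f_s(\xi_1,\xi_2,0,\dots,0)$, and $f_s$ is not linear. By Lemma~\ref{lem.geom}, $f_s$ is a polynomial in two $w(s)$-homogeneous linear forms. They remain independent when $\xi_3=\dots=\xi_n=0$. So they can be taken to be
\[
   \xi_i+\sum_{l>2}c_{il}\,\xi_l\,,\qquad i=1,2\,,
\]
where $c_{il}\neq0$ only if $w_l+s=w_i$. Some $c_{il}$ is non-zero, because $s$ is a break. Replace $X_i$ by $X_i+\sum c_{il}X_l$ and $w$ by $w(s)$. This restores~\eqref{eq.cyl}.

In this process $w_1$ and $w_2$ stay fixed, while the other weights strictly increase. Each replacement requires one of the latter to equal $w_1$ or $w_2$. So after finitely many replacements there is no break in $(0,\beta)$. Then~\eqref{eq.cyl} holds for $w(s)$ for all rational $s\in[0,\beta)$; the first equality follows from Lemma~\ref{lem.geom}.

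We claim that $H=\langle X_1,X_2\rangle$ is closed under the bracket. The only inequalities~\eqref{eq.adm} that can fail as $s$ grows are those for an $X_l$ with $l>2$ occurring in $[X_1,X_2]$. If there is such an $X_l$, then $\beta$ is finite and rational, and $w_l+\beta=w_1+w_2$ for one of them. Choose a large integer $\nu$ such that $\nu\beta$ and all $\nu w_i$ are integers, and use the weights $\nu w(\beta-1/\nu)$. The Poisson bracket $\{\xi_1,\xi_2\}$ of degree $-1$ is then a linear form involving $\xi_l$. It does not vanish on $\{\xi_1=\xi_2=0\}$, which contradicts~(B) for $\cB$.

Thus $H$ is closed under the bracket and $\beta=\infty$. Apply Lemma~\ref{lem.grob}, with the pair $(b,w)$, to the annihilator $I$ of any element of $\cA$. A power of $f_0$ is a $(b,w)$-leading form of an element of $I$. This element has $b$-degree zero, so it lies in $\D_H$.
\end{proof}

\section{Darboux transformations. Finiteness theorem}\label{sec.main}

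\begin{theorem}\label{thm.main}
Let $L$ be a scalar or matrix operator that depends essentially on an arbitrary function and has no planar constituent. Then there is a non-zero $b\in\cM_L$ whose image in the seed module of every Darboux transformation of $L$ is zero.

If $L$ is also irreducible, there is a number $\ell$ such that every chain of Darboux transformations
\[
   L\to L_1\to L_2\to\dots\to L_k
\]
contains at most $\ell$ non-invertible transformations.
\end{theorem}

\begin{proof}
Put $\cM=\cM_L$, and let $\pi\colon\cM\to\cN$ be a non-zero seed module. We first show that $\cM'\otimes\cN$ is torsion-free. It has a finite filtration whose quotients embed in modules $\cA'\otimes\cB$, where $\cA$ is a constituent of $\cM$ and $\cB$ is a constituent of $\cN$. Since $\cA$ is not planar, Theorem~\ref{thm.planar} and (A) give weights for which $\Ch_w\cA'-\Ch_w\cB$ is dense. So $\cA'\otimes\cB$ is torsion-free by Lemma~\ref{lem.torsion}(2).

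Choose a variation with $\kappa(\cM)\neq0$. Taking a common denominator, write
\begin{equation}\label{eq.kappa}
   \kappa(\cM)=\Bigl(\sum_j a_j\otimes b_j\Bigr)\otimes P^{-1}\,,
\end{equation}
where the $a_j\in\cM'$ are linearly independent over $K$ and the $b_j\in\cM$ are non-zero. This expression does not depend on $\cN$.

Since $\cN$ has codimension two, $\cN'=0$. Hence $(1\otimes\pi)\kappa(\cM)=0$ by Lemma~\ref{lem.ks}(2). This means that $\sum a_j\otimes\pi b_j$ is a torsion element of $\cM'\otimes\cN$. It is therefore zero, and $\pi b_j=0$ for all $j$. We take $b=b_1$.

If $L$ is irreducible, then $\cM/\D b$ has dimension at most $n-2$. Let $\ell$ be its multiplicity in dimension $n-2$. The composite of a chain is a Darboux transformation, and its seed module is a quotient of $\cM/\D b$. That module is filtered by the seed modules of the individual steps. Each non-invertible step contributes at least one to its multiplicity.
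\end{proof}

For an arbitrary potential we can say more, and can include non-local transformations. A \emph{Moutard correspondence} between $L$ and $L_1$ is a module $\cS$ embedded in both $\cM_L$ and $\cM_{L_1}$, with both quotients of codimension at least two. The classical Moutard transformation
\[
   (\omega\psi_1)_x=\omega^2(\psi/\omega)_x\,,\qquad(\omega\psi_1)_y=-\omega^2(\psi/\omega)_y
\]
is an example, with $\cS$ generated by the two displayed expressions. Every Darboux transformation is also an example.

\begin{coro}\label{cor.moutard}
Let $L$ be a non-planar scalar operator with an arbitrary potential. Then every Moutard correspondence between $L$ and any operator $L_1$ extends to an isomorphism $\cM_L\cong\cM_{L_1}$. In particular, every Darboux transformation of $L$ is invertible.
\end{coro}

\begin{proof}
For the variation of Example~\ref{ex.potential}, $\kappa(\cM_L)=(e'\otimes e)\otimes1$. Suppose that $\cM_L$ has a quotient of codimension two. Then it has a pure one, $\pi\colon\cM_L\to\cN$. As above, $e'\otimes\pi e$ is torsion. By Lemma~\ref{lem.torsion}(1) and Theorem~\ref{thm.planar}, $L$ is planar, a contradiction. The same argument for the formal adjoint shows that $\cM_L'$ has no quotient of codimension two.

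Now let $\cS$ be a Moutard correspondence. The quotient $\cM_L/\cS$ has codimension at least three, so its $\Ext^1$ and $\Ext^2$ with values in $\D$ vanish. The presentation of $\cM_{L_1}$ then gives $\Ext^1(\cM_L/\cS,\cM_{L_1})=0$. Hence $\cS\to\cM_{L_1}$ extends to $\cM_L$, and the extension is injective by purity. Its cokernel $\cC$ is zero or has codimension two. But $\Ext^2(\cC,\D)$ is a quotient of $\cM_L'$, so $\cC=0$.
\end{proof}

\section{Arbitrary potentials. Classification theorem}\label{sec.class}

In this section $L$ is a scalar operator of order $d\geq2$ with an arbitrary potential, and its usual principal symbol $\sigma$ is square-free. We put $\cM=\cM_L$, use the weights $(1,\dots,1)$, and take $F$ and $\delta$ from Example~\ref{ex.potential}. If $Y_1$ and $Y_2$ are distinct components of $\{\sigma=0\}$, then $Y_1-Y_2$ is dense. Otherwise all their tangent hyperplanes would coincide.

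\begin{lemma}\label{lem.irr}
The operator $L$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $0\to\cS\to\cM\to\cC\to0$ is exact, with $\cS$ and $\cC$ both of codimension one. Since $\sigma$ is square-free, $\Ch\cC$ contains one component of $\{\sigma=0\}$ and omits another. The image of $e'$ in $\cS'$ generates $\cM'/\cC'$, whose characteristic variety contains the omitted component. By Lemma~\ref{lem.ks}(2), the image of $\kappa(\cM)$ in $(\cS'\otimes\cC)\otimes_\D\Q$ is zero. So the image of $e'\otimes e$ is torsion, which contradicts Lemma~\ref{lem.torsion}(1).
\end{proof}

The next two lemmas take the place of Corollary~\ref{cor.moutard} when $n=2$.

\begin{lemma}\label{lem.indep}
Let $n=2$, and let $\psi_1,\dots,\psi_r$ be solutions of $L\psi=0$, linearly independent over the constants. If $R_a\in\D$ and $\sum R_aL^{-1}\psi_a\in\D$, then all $R_a\in\D L$.
\end{lemma}

\begin{proof}
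We first show that two embeddings $f,g\colon\cS\to\cM$ of a non-zero module differ by a constant factor. Divide $\cM\oplus\cM$ by the elements $(fs,-gs)$, and then by the largest finite-dimensional submodule. By Lemma~\ref{lem.irr}, the result is an irreducible module $\cP$ with embeddings $i,j\colon\cM\to\cP$ such that $if=jg$. The module $\cS'\otimes\cP$ is torsion-free by Lemma~\ref{lem.torsion}(2). Applying $1\otimes if=1\otimes jg$ to $\kappa(\cS)$, we get
\[
   f'e'\otimes ie=g'e'\otimes je\,.
\]
Both sides are non-zero, since $f'$ and $g'$ are injective. Hence $je=h\,ie$ with $h\in K$. Then $Lh\in\D L$, so $Lh=hL$. The terms of order $d-1$ give $\sum\p_lh\cdot\sigma_{\xi_l}=0$, so $h$ is constant. Thus $f=hg$.

Consider the homomorphism $\cM^r\to\Q/\D$ that sends $(R_ae)$ to $\sum R_aL^{-1}\psi_a$. Suppose that it is not injective. Restrict it to a minimal set of summands on which it has a non-zero kernel $\cS$. The projections of $\cS$ to these summands are injective, hence proportional. So $RL^{-1}\sum c_a\psi_a\in\D$ for some $R\notin\D L$ and some non-zero constants $c_a$. This is impossible, because $\sum c_a\psi_a$ is a non-zero function.
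\end{proof}

\begin{lemma}\label{lem.plane}
If $n=2$ and $d\geq3$, every Darboux transformation from $L$ to a scalar operator with symbol $\sigma$ is invertible.
\end{lemma}

\begin{proof}
Suppose that the seed module has dimension $r\geq1$ over $K$. Choose a basis $\psi_1,\dots,\psi_r$ of seeds, and identify $\te$ with $Me$. Then $\D\te$ is the kernel of the evaluation map $\ev\colon\cM\to K^r$, $Re\mapsto(R\psi_a)$.

Let $K_0$ be the algebraic closure of the differential field generated by $F$ and $u$. Then $\delta K_0\subset\D$. After a constant linear change of variables, $\sigma$ is proportional to $\prod(\xi_2-\lambda_i\xi_1)$, with distinct $\lambda_i\in K_0$. Since the roots are simple, solving recursively for the coefficients gives right factors $\p_2-A_i$ of $L$, where
\[
   A_i=\lambda_i\p_1+\dots\in K_0((\p_1^{-1}))\,.
\]
Each factor gives a map $\cM\to K((\p_1^{-1}))$ with $e\mapsto1$. Let $\nu_i(g)$ be the degree of the image of $g$. The image of $\cM$ is infinite-dimensional, so $\nu_i(\te)\neq-\infty$. We have $\nu_i(Rg)\leq\ord R+\nu_i(g)$, with equality if the symbol of $R$ does not vanish on the $i$th line. Put
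\[
   G_s=\{g\in\cM:\ \nu_i(g)\leq\nu_i(\te)+s\ \text{ for all $i$}\}\,.
\]
These spaces are defined over $K_0$. Since $\sigma$ is square-free, $G_s\cap\D\te$ consists of the elements $R\te$ with $\ord R\leq s$.

We claim that $\ev(G_0)=K^r$. Let $(t_a)\in K^r$ annihilate $\ev(G_0)$. We may write $M=\sum c_jR_j$, where $c_j\in K$, the $R_j$ have coefficients in $K_0$, and $R_je\in G_0$. Apply $\delta$ to $M\psi_a=0$, multiply by $t_a$, and sum. The terms containing $\delta c_j$ cancel, and the terms containing $\delta R_j$ lie in $\D$. Hence $\sum t_aML^{-1}\psi_a\in\D$. Lemma~\ref{lem.indep} gives $t_a=0$, as claimed.

Choose $g\in G_0$ with $\ev(g)=(1,0,\dots,0)$. Then $\p_lg\in G_1\cap\D\te$, so $\p_lg=B_l\te$ with $\ord B_l\leq1$. The operator $\p_1B_2-\p_2B_1$ kills $\te$ and has order less than $d$, so it is zero. Writing coefficients on the right, we find that $B_l=\p_l\circ h$ for a function $h$. Thus $g-h\te$ is killed by $\p_1$ and $\p_2$, and it is zero by purity. This contradicts $\ev(g)\neq0$.
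\end{proof}

\begin{theorem}\label{thm.class}
Let $L$ be a scalar operator with an arbitrary potential and a square-free principal symbol. Suppose that $L$ is not planar, or that $n=2$ and $\ord L\geq3$. Let $NL=L_1M$, where $L_1$ is a scalar operator with the same symbol and $M\notin\D L$. Then, after $M$ is changed by an element of $\D L$, either $M$ is a function, or
\[
   L=CM+f\,,\qquad L_1=fMf^{-1}C+f\,,\qquad 0\neq f\in K\,.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.irr} the relation is a Darboux transformation. It is invertible by Corollary~\ref{cor.moutard} or Lemma~\ref{lem.plane}. So there is an $M'$ with
\[
   M'M-1=GL\,,\qquad MM'-1\in\D L_1\,.
\]
Choose $M$ and $M'$ of least order modulo $\D L$ and $\D L_1$. Their symbols $m$ and $m'$ are then not divisible by $\sigma$, and $N$ has symbol $m$. Assume that $\ord M>0$, so that $\sigma\mid mm'$. Put $p=\gcd(m,\sigma)$ and $q=\gcd(m',\sigma)$. These are proper divisors of $\sigma$, and $\sigma\mid pq$.

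\smallskip
\emph{Step 1: an identity for symbols.} Put $k=\eta-\xi$ and $\Gamma=\sigma(\xi+k)-\sigma(\xi)$. As a polynomial in $\xi$ over $K(k)$, $\Gamma$ has degree $d-1$. Its top part $\sum k_l\sigma_{\xi_l}$ is coprime to $\sigma$. Recall that if $f_1$ and $f_2$ have coprime top parts, then any $W\in(f_1,f_2)$ is a sum of multiples of $f_1$ and $f_2$ of degree at most $\deg W$.

Let $\cW$ be the submodule of the right module $\D\otimes\D$ generated by the $1\otimes\p^\alpha$ with $|\alpha|<d$. The symbols of its elements, written in $\xi$ and $k$, have degree less than $d$ in $\xi$. It contains $\gamma=L_1\otimes1-1\otimes L_1$, whose symbol is $\Gamma$.

Since $\delta\sigma=0$, the order of $\delta L_1$ is less than $d$. By Lemma~\ref{lem.ks}, there are $0\neq P\in\D$ and $\omega\in\cW$ such that the image of $\omega$ in $\cM_{L_1}'\otimes\cM_{L_1}$ is
\[
   (\te'N\otimes M'\te)P\,.
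\]
This element has symbol $P(k)m(\eta)m'(\xi)$, where $P$ also denotes the symbol of $P$. That expression is non-zero on a product of two distinct components of $\{\sigma=0\}$.

Choose $\omega$ of least order modulo $\gamma\D$, and let $W$ be its symbol. If $W\in(\sigma(\xi),\Gamma)$, then $W=c(k)\Gamma$ by the degree bound. Here $c$ is a polynomial, since $\Gamma$ has no factor depending on $k$ alone: such a factor would make $\sigma$ a power of a linear form. We could then lower the order of $\omega$. Therefore $W\notin(\sigma(\xi),\Gamma)$, and
\begin{equation}\label{eq.symb}
   W\equiv P(k)\,m(\eta)\,m'(\xi)\pmod{\sigma(\xi),\ \sigma(\eta)}\,.
\end{equation}

\smallskip
\emph{Step 2: $\sigma=pq$.} Work in $K(k)[\xi]$. By~\eqref{eq.symb}, $W$ lies in both $(q(\xi),\Gamma)$ and $(p(\eta),\Gamma)$. Hence
\[
   W=c_1\Gamma+q(\xi)g_1=c_2\Gamma+p(\eta)g_2\,,
\]
where $c_i\in K(k)$ and all the terms have degree less than $d$. The polynomial
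\[
   q(\xi)g_1+(c_2-c_1)\sigma(\xi)=p(\eta)g_2+(c_2-c_1)\sigma(\eta)
\]
is congruent to $W$, so it is non-zero. It has degree at most $d$, and it is divisible by the coprime polynomials $q(\xi)$ and $p(\eta)$. Thus it equals $h(k)p(\eta)q(\xi)$, and we may normalize $p$ so that $\sigma=pq$.

Write $m=p\mu$ and $m'=q\mu'$. Then $\mu$ is coprime to $q$, and $\mu'$ is coprime to $p$. Writing $h/P=\Phi/\Psi$ in lowest terms, we obtain
\begin{equation}\label{eq.add}
   \Psi(\eta-\xi)\,\mu(\eta)\,\mu'(\xi)=\Phi(\eta-\xi)\qquad\text{if }\ q(\eta)=p(\xi)=0\,.
\end{equation}

\smallskip
\emph{Step 3: the case where $\mu$ or $\mu'$ has degree zero.} Suppose that $\deg\mu=0$. Write $L=CM+R$ with $R$ of least order. Then
\[
   (M'-GC)M=GR+1\,,
\]
so $R\neq0$, and its symbol is not divisible by $p$. The symbol $\mu\mu'$ of $G$ is coprime to $p$. Comparing symbols shows that $GR$ has order zero. So $\deg\mu'=0$, and $R$ is a function $f$. The operator $fMf^{-1}C+f$ kills $Me$ and has symbol $\sigma$, so it is $L_1$.

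With $L$ and $L_1$ interchanged, the same argument shows that $\deg\mu'=0$ implies $\deg\mu=0$. It remains to exclude the case where both degrees are positive, which we now assume.

\smallskip
\emph{Step 4: reduction to $d=2$.} Setting $\xi=0$ and then $\eta=0$ in~\eqref{eq.add} shows that $\sigma\mid\Phi$. Hence $\Psi$ is coprime to $\sigma$.

Let $Y_1$ be a component of $\{q=0\}$, and take $k\in Y_1$ with $\Psi(k)\mu(k)\neq0$. Let $Z$ be a component of $\{p=0\}\cap(Y_1-k)$ through the origin. It has dimension at least $n-2$, and $\mu'$ vanishes on it by~\eqref{eq.add}. So $Z$ is one of the finitely many components of $\{p=\mu'=0\}$. One such $Z$ occurs for a dense set of $k$, and then $Y_1+Z\subset Y_1$. Thus $Y_1$ is invariant under the linear span of $Z$. Its equation is an irreducible form in at most two variables, so it is linear. The same applies to the components of $\{p=0\}$.

Take hyperplanes $Y_i=\{\ell_i=0\}$ with $\ell_1\mid q$ and $\ell_2\mid p$. The difference map $Y_1\times Y_2\to K^n$ is linear and surjective, so its pullback preserves irreducibility and coprimality. By~\eqref{eq.add}, $\Psi$ has degree zero, and the pullback of each irreducible factor of $\Phi$ depends on $\eta$ alone or on $\xi$ alone. So each factor is a polynomial in $\ell_2$ or in $\ell_1$.

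Since $\sigma\mid\Phi$, we get $d=2$. Moreover, $m$ and $m'$ are proportional modulo $\sigma$ to $p^i$ and $q^j$, with $i,j\geq2$. By the hypothesis of the theorem, $L$ is not planar.

\smallskip
\emph{Step 5: the case $d=2$.} We use Laplace transformations with operator coefficients, as in~\cite{Gan}. Replace $F$ by a differential closure of $F$ in $K$; the potential remains arbitrary. Choose coordinates $x,y,z_1,\dots,z_{n-2}$ in $F$, where $x$ is a first integral of the vector field with symbol $p$, and the others are first integrals of the vector field with symbol $q$. After multiplication by functions from $F$ on both sides,
\[
   L=\p_x\circ(\p_y+A_0)-h_0\,.
\]
Here $A_0,h_0\in K[\p_z]$ have order at most one, and $u$ occurs only in the term of order zero of $h_0$.

Let $\mathbb D$ be the skew field of fractions of $K[\p_z]$. Define elements of $\mathbb D$ by
\[
   \p_y+A_{t+1}=h_t(\p_y+A_t)h_t^{-1}\,,\qquad h_{t+1}=h_t+(A_{t+1})_x\,.
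\]
The difference $A_{t+1}-A_t$ has order at most zero. Its symbol of order zero is determined by the principal symbol of $h_t$ and the first-order symbol of $A_0$. Hence $h_t$ has the same first-order symbol as $h_0+t(A_0)_x$.

This symbol vanishes for at most one $t$, since otherwise $L$ would be planar. For such a $t$, the symbol of order zero of $h_t$ is a non-zero multiple of $u$ over $F$ plus a rational function over $F$. So it is non-zero. Thus the recursion never stops, and all $h_t$ have order one, except possibly one of order zero.

Extend scalars to $\mathbb D[\p_x,\p_y]$. Modulo $L$ or $L_1$, every operator has a unique normal form without mixed monomials in $\p_x$ and $\p_y$. The normal form of $M$ has degree $i$ in $\p_y$, and that of $M'$ has degree $j$ in $\p_x$. By Step~4, both leading coefficients are non-zero functions.

Put $e_0=e$ and $e_{t+1}=(\p_y+A_t)e_t$, so that $e_t=h_t^{-1}\p_xe_{t+1}$. The space
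\[
   V=\mathbb D[\p_x]e+\sum_{t\leq i}\mathbb D\,\p_y^te
\]
is generated over $\mathbb D[\p_x]$ by $e_i$. It is infinite-dimensional, so it is free. It contains $\te=Me$. If the normal form of $R$ modulo $L_1$ has degree $t>0$ in $\p_y$, then $R\te$ contains $\p_y^{i+t}e$ and does not lie in $V$. Since $\te$ generates the whole module, it follows that $V=\mathbb D[\p_x]\te$.

Hence $\te=ce_i$ with $c\in\mathbb D$, and comparing the coefficients of $\p_y^i$ gives $c\in K$. The normal form of $M'$ is therefore
\[
   h_0^{-1}\p_x\,h_1^{-1}\p_x\cdots h_{i-1}^{-1}\p_x\,c^{-1}\,.
\]
Its leading coefficient has negative order, because $i\geq2$. But this coefficient is a non-zero function. This contradiction completes the proof.
\end{proof}

\begin{remark}
Under the hypotheses of the theorem, suppose that all the lower-order coefficients of $L$ are independent arbitrary functions. Then only gauge transformations remain. Indeed, the lower-order coefficients of $C$ and $M$, together with $f$, are fewer than those of $L$. This is because $K[\xi]/(p,q)$ is non-zero in degree one unless $n=d=2$.
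\end{remark}

\section{Examples of transformations with an arbitrary function}\label{sec.examples}

\begin{example}
Let $L=\Delta+u$ in $n\geq3$ variables, or $L=i\p_t+\p_x^2+\p_y^2+u$. Neither is planar, and neither has the form $CM+f$ with $C$ and $M$ of first order. Suppose that $L$ has a Darboux transformation or a Moutard correspondence, other than a gauge transformation, with a scalar operator of the same symbol. By Corollary~\ref{cor.moutard} and Theorem~\ref{thm.class}, $u$ must then satisfy a non-trivial algebraic partial differential equation with constant coefficients.
\end{example}

\begin{example}
An operator on a supermanifold becomes a matrix operator when functions are expanded in the odd coordinates. Consider the equation $(D^\alpha D_\alpha+W)\Phi=0$ on flat superspace of dimension $3|2$, without odd parameters. After elimination of the auxiliary field it takes the form
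\[
   (\Box+u)\varphi=0\,,\qquad(\gamma^\mu\p_\mu+v)\chi=0\,.
\]
If $W$ is arbitrary, then $u$ and $v$ are independent arbitrary functions. The characteristic variety is an irreducible quadric, whereas that of a planar module is a union of hyperplanes. So there is no planar constituent.

Take $\delta u=\delta v=1$. The elements $b_j$ in~\eqref{eq.kappa} are then the three generators of the module. Hence every Darboux transformation is invertible. In particular, the super-Wronskian transformations of~\cite{LSV} have no analog for this equation.
\end{example}

\begin{example}
Each hypothesis of Theorem~\ref{thm.main} is needed. The planar operator $\p_2-\p_1^2-u$ has the infinite Darboux--Crum chain. For $L=\Delta+u(x_2,\dots,x_n)$, the transformation $M=\p_1$ can be repeated indefinitely, so a function of $n-1$ variables is not enough.

The bound $\ell$ need not be zero. For $n\geq3$ and an arbitrary $v$, the relation
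\[
   \p_1\circ(\Delta+v\p_1)=(\Delta+\p_1\circ v)\circ\p_1
\]
is a non-invertible transformation. Here $b=\p_1e$. So the seeds of \emph{every} Darboux transformation of $\Delta+v\p_1$ are independent of $x_1$.
\end{example}

\begin{example}
Theorem~\ref{thm.class} fails for symbols with multiple factors. Let $L=\Delta\p_1^2+\p_1+u$ and $M=\p_1^2$, and put $\rho=u^2-u_{x_1}$. If $L\psi=0$ and $\psi_1=M\psi$, then
\[
   \psi=\rho^{-1}\bigl(1+(\p_1-u)\Delta\bigr)\psi_1\,.
\]
This gives an invertible transformation, of continued type in the sense of~\cite{HS}, which is not of Type~I.
\end{example}

In the operator $\Delta+v\p_1$ the arbitrary function enters through the replacement $L\to L+CM$, called a \emph{shift} in~\cite{HS}. Our last theorem shows that this is the general pattern.

\begin{theorem}\label{thm.shift}
Let $NL=L_1M$, where $L$ and $L_1$ are scalar operators of order $d\geq2$ with the same symbol $\sigma$. Suppose that the common zeros of the $\sigma_{\xi_l}$ have codimension at least three. Let $M$ have order $r\geq1$ and a symbol $m$ not divisible by $\sigma$. Then every variation satisfies
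\[
   \delta L=[X,L]+gL+CM\,,\qquad\delta M=[X,M]+g'M+C'L\,,
\]
where $X,g,g',C,C'\in\Q\otimes\D$ have orders at most $1$, $0$, $0$, $d-r$, $r-d$, respectively. In particular, if $L$ depends essentially on an arbitrary function, then $r\leq d$.
\end{theorem}

\begin{proof}
Put $I=\D L+\D M$. The form $\sigma$ is irreducible, so the relations between $\sigma$ and $m$ are generated by the obvious one. It lifts to $NL-L_1M=0$. Hence $\gr I=(\sigma,m)$, and every element of $I$ of order $s$ is a sum of multiples of $L$ and $M$ of order at most $s$.

The module $\D/I$ has codimension two, so its class $\kappa$ is zero. By Lemma~\ref{lem.ks}(1) there is an $X$ such that
\[
   \delta L+[L,X]\in\Q\otimes I\,,\qquad \delta M+[M,X]\in\Q\otimes I\,.
\]
It suffices to show that $X$ can be chosen of order at most one.

Choose $X$ of least order $s$ modulo $\Q\otimes I$, and suppose that $s\geq2$. We may take its symbol to be $\sum q_j\otimes x_j$, where the $x_j$ are linearly independent modulo $(\sigma,m)$. Multiplying $\delta$ on the right by a common denominator, we may also assume that $q_j\in\D$.

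Since $s+d-1>d$, the part of order $s+d-1$ of $[L,X]$ vanishes modulo $(\sigma,m)$. This part is
\[
   \sum_{j,l}\p_lq_j\otimes\sigma_{\xi_l}x_j+\sum_jq_j\otimes\{\sigma,x_j\}\,.
\]
Take the terms of highest order in the first factor, with symbol variables $k$. We find that $\sum k_l\sigma_{\xi_l}$ is a zero divisor in $K[k,\xi]/(\sigma,m)$. But the associated primes of the complete intersection $(\sigma,m)$ all have codimension two, so none contains every $\sigma_{\xi_l}$. This is a contradiction.
\end{proof}

\end{document}
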